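\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\ssm{\smallsetminus}

\title[A direct proof of the uniqueness of gluings]{A direct proof of the uniqueness of gluings for pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthelm\'e and Paulet that a transitive pseudo-Anosov flow obtained by gluing is determined by its pieces, the homotopy class of the gluing, and its complete bar code. We build a conjugacy between the orbit spaces by following leaves across finitely many tori. The classification of flows by their periodic orbits is not used, and the transitivity assumption turns out to be unnecessary.
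\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov flow on a toroidal $3$-manifold can be cut along tori that are transverse to it away from finitely many periodic orbits. This is the starting point of the structure theory of Barbot and Fenley \cite{Bar95b,BF13,BF15}. In the other direction, many flows have been built by gluing pieces along such tori \cite{BBY,Pau}. Both points of view raise the same question.

\begin{ques}
What must one know about the gluing in order to recover a flow from its pieces?
\end{ques}

The homotopy class of the gluing is not enough \cite{BBY}. Barthelm\'e and Paulet \cite{BP} identified the missing invariant, the \emph{complete bar code}, which records the cyclic order of the closed stable and unstable leaves on the tori. They proved the following for transitive flows, and we prove it for all flows.

\begin{thmintro}\label{thm:jsj}
Two pseudo-Anosov flows on an orientable toroidal $3$-manifold are orbit equivalent if and only if they have modified JSJ decompositions that are equivalent and have the same complete bar code.
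\end{thmintro}

\subsection{Precise statement of results}

A \emph{pseudo-Anosov triple} $(P,\varphi,f)$ consists of a piece of flow $(P,\varphi)$ and a gluing $f$ of its boundary tori that yields a pseudo-Anosov flow. Two triples are \emph{equivalent} if some orbit equivalence of the pieces conjugates the gluings up to homotopy. The definitions are those of \cite{BP} and are recalled in Section~\ref{sec:pieces}; in particular, we cut along two-sided tori. Theorem~\ref{thm:jsj} comes from the following statement.

\begin{thmintro}\label{thm:main}
If two pseudo-Anosov triples are equivalent and have the same complete bar code, then the flows they induce are orbit equivalent.
\end{thmintro}

This contains both conclusions of the uniqueness theorem of \cite[\S1.1]{BP}: that the flows have equivalent free homotopy data, and that they are orbit equivalent when one of them is transitive. We do not revisit the applications to finiteness given there.

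The proof in \cite{BP} compares periodic orbits by means of a partial order on lines of lozenges. It then applies the classification theorem of Barthelm\'e, Frankel and Mann \cite{BFrM}, after checking the signs attached to periodic Seifert pieces \cite{BFM}. That classification fails for nontransitive flows.

We use none of these tools. Call a leaf \emph{terminal} if its orbits stay in one piece in the future (for a stable leaf) or in the past (for an unstable leaf). Terminal leaves are dense, and the orbit equivalence of the pieces already puts them in bijection. So it suffices to see that they cross in the same order for both flows. To this end, we record only the two endpoints at infinity of an oriented leaf in a lifted torus. If an unstable leaf of one flow has the same endpoints as an unstable leaf of the other, then the next piece cuts them in the same way, and the corresponding parts come out again with the same endpoints (Proposition~\ref{prop:step}). An induction on the number of crossings finishes the proof.

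The plan of ordering leaves by their itineraries and conjugating the orbit spaces goes back to Barbot \cite{Bar98}. It was also used by Barbot and Fenley for totally periodic flows \cite{BF15}, and by B\'eguin and Yu for transitive Anosov flows with strongly transverse gluings \cite{BY}. Unlike these works, we need no coding of infinite itineraries. The idea of controlling the return map through the periodic leaves asymptotic to its domains comes from \cite{BP}.

\subsection*{Outline}
Section~\ref{sec:prelim} states the definitions and the standard results we use. Section~\ref{sec:one} concerns a single flow. In Section~\ref{sec:two} we compare the two flows across one piece, and in Section~\ref{sec:proof} we prove the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudo-Anosov flows}

Our flows are topological pseudo-Anosov flows on closed connected $3$-manifolds, and orbit equivalences preserve the direction of orbits. We refer to \cite{BM} for background.

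Let $\phi$ be such a flow on $M$. Its \emph{orbit space} $\cQ$, the space of orbits in $\widetilde M$, is a plane with an action of $\pi_1(M)$. It carries a stable and an unstable foliation, with prong singularities and properly embedded leaves. A stable leaf meets an unstable leaf at most once. Two orbits lie on the same stable leaf exactly when they are forward asymptotic, up to reparametrization. The stabilizer of a periodic point contains an element contracting its unstable leaf, and the stable leaves of periodic points are dense in $\cQ$, whether or not $\phi$ is transitive \cite[Proposition 2.2]{BBM}. Here and below, statements also hold with time reversed.

\begin{thm}[Barbot \cite{Bar95a}; see {\cite[Theorem 1.3.17]{BM}}]\label{thm:barbot}
Suppose that a homeomorphism between the orbit spaces of two pseudo-Anosov flows preserves the stable and the unstable foliation, and is equivariant for an isomorphism of the fundamental groups. Then the flows are orbit equivalent.
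\end{thm}

\subsection{Quasi-transverse tori}

An immersed incompressible torus $T$ is \emph{quasi-transverse} if it contains finitely many periodic orbits, its \emph{tangent orbits}, and is topologically transverse to the flow elsewhere. A \emph{lozenge} in $\cQ$ is an open product rectangle whose closure is a closed rectangle with two opposite vertices removed; the other two vertices are its \emph{corners}. A \emph{minimal chain} is a bi-infinite sequence of lozenges in which consecutive ones share a corner and no three do. The following description is standard; see \cite{Bar95b,Fen97}, \cite[\S6]{BF13}, and the treatment of quasi-transverse tori in \cite{BM}.

\begin{prop}\label{prop:tori}
Let $T$ be a quasi-transverse torus that is not a global section of $\phi$, and let $W$ be a lift of $T$ to $\widetilde M$.
\begin{enumerate}[(1)]
\item The stable and unstable foliations induce nonsingular foliations of $T$, which share the tangent orbits and are transverse elsewhere. Each has a finite, nonzero number of closed leaves. A closed leaf has a \emph{dynamical orientation}, given by the periodic orbit in its two-dimensional leaf. Every other half-leaf spirals onto a closed leaf, following this orientation in the unstable case and opposing it in the stable case.
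\item The projection $W\to\cQ$ is injective off the tangent orbits. Its image consists of the lozenges of a minimal chain and, for each two consecutive lozenges, either their common corner (a tangent orbit) or a common open side. A nontrivial element of the stabilizer of $W$ fixes all the corners.
\end{enumerate}
\end{prop}

By (2), an orbit crosses $W$ at most once, and so a stable leaf of $W$ crosses an unstable leaf of $W$ at most once. Also, the two-dimensional leaves through a tangent orbit of $W$ meet $W$ nowhere else, because the leaves through a corner of the chain miss its lozenges.

The torus is \emph{parallel} if all its closed leaves have the same slope, and \emph{scalloped} otherwise. A torus with a tangent orbit is parallel. On a parallel torus, distinct closed leaves are disjoint, since otherwise two of their lifts would cross infinitely often. Each closed leaf then has a \emph{type}: stable, unstable, or tangent.

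\subsection{Pseudo-Anosov pieces and bar codes}\label{sec:pieces}

A finite collection $\cT$ of two-sided quasi-transverse tori is \emph{good} if its union is embedded off the tangent orbits and it is homotopic to a disjoint embedded collection. Cutting $(M,\phi)$ along $\cT$ gives a \emph{piece} $(P,\varphi)$, possibly disconnected and possibly pinched along tangent orbits. Its boundary $\partial P$ consists of two copies of each torus, paired by a gluing map $f$. A \emph{pseudo-Anosov triple} is such a $(P,\varphi,f)$, and $\phi$ is the flow it induces.

We call \emph{walls} the lifts to $\widetilde M$ of the tori, and \emph{chambers} the lifts of the components of $P$. They are the edges and vertices of the Bass--Serre tree of $\cT$. Walls are properly embedded planes that meet only along tangent orbits, and each separates the chambers on its two sides. An orbit crosses each wall at most once, so it follows a geodesic of the tree. In particular, it never returns to a chamber that it has left.

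Two triples $(P_i,\varphi_i,f_i)$, $i=0,1$, are \emph{equivalent} if there is an orbit equivalence $h\colon P_0\to P_1$ such that $h\circ f_0$ and $f_1\circ h$ are homotopic on the boundary. Thus $h$ induces, from the two sides of each torus of $\cT_0$, two homotopic homeomorphisms $h^+,h^-$ onto a torus of $\cT_1$.

The \emph{boundary prefoliation} $K\subset\partial P$ is the closed set of points having a half-orbit contained in $P$. It is a union of leaves (see Section~\ref{sec:gaps}). The lifts of $h$ to chambers are uniformly continuous, so they preserve asymptotic pairs of half-orbits. Hence $h$ sends leaves of $K$ to leaves of $K$. It also preserves the dynamical orientation of a closed leaf of $K$, as this is detected by the direction in which the half-orbits through that leaf wind.

\begin{defi}[Complete bar code]\label{def:bar}
Let $T\in\cT$ be parallel, and let $K^+,K^-$ be the parts of $K$ on its two copies. Choose an orientation of $T$ and closed leaves $\gamma^\pm\subset K^\pm$. Number all the closed leaves of $T$ cyclically, starting at $\gamma^+$ and moving to its right. The \emph{complete bar code} is the resulting sequence of types, together with the number of $\gamma^-$.

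Equivalent triples \emph{have the same complete bar code} if, for every parallel torus and all such choices, these data agree with the data for the choices transported by $h$.
\end{defi}

\begin{rmk}
In \cite{BP} the labels are $+,-,*,{*}{*}$. The last two denote tangent orbits. The first two mean stable and unstable, or the reverse, according to the direction in which the flow crosses $T$. Since $h$ preserves these directions, equality of those labels gives equality of types. That the positions of all closed leaves of $K^\pm$ are to be respected is spelled out and used in \cite[\S\S4.1, 6]{BP}.
\end{rmk}

If $K$ misses a torus of $\partial P$, the adjacent component is a flow box $T\times[0,1]$. No leaf $\gamma^\pm$ can be chosen on its boundary, so its tori are not parallel when the bar code is defined. We absorb such components into the gluing map, which affects neither the hypotheses nor the conclusion of Theorem~\ref{thm:main}. If all components are flow boxes, the flows are suspensions of homotopic expansive homeomorphisms of the torus. These are conjugate to the same linear map \cite{Hir}, and we are done. So we may adopt the following.

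\begin{convention}\label{conv}
$K$ meets every torus of $\partial P$. In particular, no torus is a global section, and Proposition~\ref{prop:tori} applies.
\end{convention}

\section{Terminal leaves and gaps}\label{sec:one}

\subsection{Terminal leaves}

\begin{defi}[Terminal leaf]
An orbit in $\widetilde M$ \emph{ends in} a chamber if that chamber contains one of its positive half-orbits. A stable leaf of $\cQ$ is \emph{terminal} if one of its orbits ends in a chamber. Terminal unstable leaves are defined by reversing time.
\end{defi}

Let $Z\subset\cQ$ be the set of orbits that cross no wall. It contains the tangent orbits and, as the foliations of the walls are nonsingular, the singular orbits. Leaves through points of $Z$ are terminal.

\begin{lem}\label{lem:end}
Let $\ell$ be a terminal stable leaf. If $\ell$ contains no tangent orbit, then all its orbits end in the same chamber. If it contains a tangent orbit $O$, then all the orbits in a component of $\ell\ssm O$ end in the same chamber, and this chamber contains $O$.
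\end{lem}

\begin{proof}
In the first case, suppose that $x\in\ell$ ends in $C$ and $y\in\ell$ does not. Then $y$ is eventually separated from $C$ by a fixed wall. Being asymptotic to $y$, the orbit $x$ approaches this wall. Its $\omega$-limit set in $M$ is therefore a connected invariant subset of a torus, that is, a tangent orbit. So $\ell$ contains a lift of this orbit, a contradiction.

In the second case, a thin neighborhood of $O$ in $\widetilde M$ meets only walls containing $O$, and these meet $\ell$ only along $O$. Near $O$, each component of $\ell\ssm O$ thus lies in a single chamber, and its orbits all converge to $O$.
\end{proof}

\begin{lem}\label{lem:dense}
Terminal stable leaves are dense in $\cQ$.
\end{lem}

\begin{proof}
It suffices to approximate the stable leaf of a periodic point $z\notin Z$. This point lies in a closed lozenge of the chain of some wall $W$, so its unstable leaf meets the stable leaf of a corner $c$. Let $g\neq1$ stabilize $W$ and fix $c$. If $c$ crossed a wall $W'$, it would cross the infinitely many walls $g^nW'$. These are all at the same distance from $W$ in the tree, which is impossible along a geodesic. Hence $c\in Z$. Its stable leaf is terminal, and the images of this leaf under the stabilizer of $z$ accumulate on the stable leaf of $z$.
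\end{proof}

\subsection{Endpoints and gaps}\label{sec:gaps}

Identify a wall $W$ with $\R^2$ so that its stabilizer acts as $\Z^2$. We call the lifts of closed leaves \emph{periodic}. If $W$ is parallel, we take them to be vertical lines and compactify $W$ as the square $[-\infty,\infty]^2$. If $W$ is scalloped, we add the circle of directions. In both cases we get a closed disc. Each end of a leaf is asymptotic to an end of a periodic leaf, so it converges to a point of the boundary circle, its \emph{endpoint}.

A non-tangent stable leaf and a non-tangent unstable leaf \emph{have no common endpoint}. In a scalloped wall, their ends have different slopes. In a parallel wall, they can be asymptotic to the same vertical line only if it is a tangent orbit, and then they follow it in opposite directions. Since they cross at most once, they cross exactly when their endpoints are linked. In particular, the two endpoints of a leaf are distinct.

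For a chamber $C$, let $K(C)\subset\partial C$ be the lift of $K$. By Lemma~\ref{lem:end}, it is a union of tangent orbits, stable leaves where the flow enters $C$, and unstable leaves where the flow exits. A \emph{gap} is a component of $\partial C\ssm K(C)$. Following the flow across $C$ defines an equivariant map $\Theta$, which preserves both foliations and sends each entrance gap homeomorphically onto an exit gap. The next lemma is familiar from \cite{BBY,Pau}.

\begin{lem}\label{lem:gaps}
A gap is the region between two leaves of $K(C)$, its \emph{sides}, and is of one of two kinds.
\begin{enumerate}[(1)]
\item A \emph{band} has periodic sides and infinite cyclic stabilizer.
\item A \emph{bigon} has trivial stabilizer, and its sides have the same two endpoints, its \emph{vertices}. The leaves it contains join the vertices and are asymptotic to periodic leaves of $K(C)$. Any leaf of the other foliation that meets it crosses it from side to side.
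\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a gap in a wall $W$. The set $K(C)\cap W$ is nonempty, closed and $\Z^2$-invariant, so it contains the periodic leaves to which its leaves are asymptotic. Thus $D$ lies in a strip $B$ between two consecutive periodic leaves of $K(C)$. Let $g$ generate the stabilizer of $B$. If $D=B$, we have a band.

Otherwise $B$ contains a leaf $s$ of $K(C)$. Having distinct endpoints, $s$ is asymptotic to both sides of $B$. Then $D$ lies between two translates $g^ns$ and $g^{n+1}s$, which have the same endpoints. The leaves between these translates also join these endpoints, so they are linearly ordered and $D$ is an interval of them. Finally, a leaf of the other foliation can neither end at a vertex nor cross a side twice.
\end{proof}

As $\Theta$ preserves stabilizers, it sends bands to bands and bigons to bigons.

\section{Comparing the flows across one piece}\label{sec:two}

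We now fix two triples as in Theorem~\ref{thm:main}, with equivalence $h$. We write $(M_i,\phi_i)$, $\cQ_i$ and $\Theta_i$ for the induced flows, their orbit spaces and their crossing maps.

\subsection{Lifting the equivalence}

The next lemma is the only place where Definition~\ref{def:bar} is used.

\begin{lem}\label{lem:lift}
There are an isomorphism $\pi_1(M_0)\cong\pi_1(M_1)$, an equivariant isomorphism of the trees, written $C\mapsto C^*$ and $W\mapsto W^*$, and an equivariant family of lifts $h_C\colon C\to C^*$ of $h$ with the following properties. A wall $W$ is parallel if and only if $W^*$ is. Both can be identified with $\R^2$ so that, for each of the two chambers $C$ adjacent to $W$:
\begin{enumerate}[(1)]
\item $h_C|_W$ commutes with $\Z^2$;
\item if $W$ is parallel, the periodic leaves of the two flows are the same vertical lines, with the same types, and $h_C$ preserves each of those that lie in $K(C)$.
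\end{enumerate}
\end{lem}

\begin{proof}
Consider the homotopic maps $h^\pm\colon T_0\to T_1$ between corresponding tori. Tangent orbits of $T_0$ and $T_1$ correspond. If there are none, one of $K^\pm$ is stable and the other unstable, and $h^\pm$ preserve the slopes of their closed leaves. So $T_0$ is parallel if and only if $T_1$ is.

Identify both tori with $\R^2/\Z^2$ so that $h^\pm$ are homotopic to the identity. In the parallel case, equality of the bar codes for one choice of $\gamma^\pm$ lets us arrange that the $j$-th of the $n$ closed leaves is $\{x=j/n\}$, with the same type for both flows. Varying $\gamma^-$, and then $\gamma^+$, shows that $h^\pm$ preserves each closed leaf of $K^\pm$. Choose a lift of $h^\pm$ to $\R^2$ that preserves one vertical line over $K^\pm$. It preserves the order of these lines, hence each of them. In the scalloped case, choose any lifts.

The straight-line homotopy between the two lifts descends to a homotopy from $h^+$ to $h^-$. View $M_i$, up to homotopy, as the graph of spaces obtained by attaching to $P_i$ a copy of $T\times[0,1]$ for each torus. Then $h$ and these homotopies define a map of graphs of spaces that is an isomorphism on the graph and on all vertex and edge groups. Its lift to the universal covers gives the required data.
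\end{proof}

From now on we identify $W$ with $W^*$, together with their boundary circles. The map $h_C|_W$ preserves orientation, is uniformly continuous, and moves points a bounded distance. With (2), this gives:
\begin{equation}\label{eq:ends}
\parbox{0.85\textwidth}{\emph{If an end of a curve in $W$ is asymptotic to a periodic leaf of $K(C)$, then its image under $h_C$ has the same endpoint.}}\tag{$\dagger$}
\end{equation}
This applies in particular to both ends of every leaf of $K(C)$.

\begin{lem}\label{lem:star}
There is an equivariant bijection $\ell\mapsto\ell^*$ between the terminal stable leaves of $\cQ_0$ and $\cQ_1$, and there are homeomorphisms $h_\ell\colon\ell\to\ell^*$, defined as follows. If $x\in\ell$ has a positive half-orbit $x^+$ in $C$, then $h_\ell(x)$ is the orbit containing $h_C(x^+)$. The same holds for terminal unstable leaves.
\end{lem}

\begin{proof}
Only a tangent orbit can end in several chambers. These chambers are connected by walls containing the orbit, so their maps $h_C$ send it to the same orbit, by Lemma~\ref{lem:lift}(2). Thus $h_\ell$ is well defined. By Lemma~\ref{lem:end}, it is induced by a single map $h_C$, either on $\ell$ or on each closed half-leaf issuing from a tangent orbit. So it is continuous and, as $h_C$ preserves asymptotic pairs, its image lies in one terminal stable leaf $\ell^*$. The same construction for $h^{-1}$ gives the inverse.
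\end{proof}

\subsection{Matched leaves}

\begin{defi}[Matched leaves]
Let $k_0\subset W$ and $k_1\subset W^*$ be oriented, non-tangent unstable leaves of $\phi_0$ and $\phi_1$. They are \emph{matched} if they have the same initial endpoint and the same final endpoint.
\end{defi}

A leaf crosses each side of a gap at most once, so it meets an entrance gap $D$ in a connected set. If the leaf is unstable, $\Theta$ maps this set onto an entire unstable leaf of the next wall, because $\Theta(D)$ is a union of such leaves. We give the image the induced orientation.

\begin{prop}\label{prop:step}
Let $k_0,k_1$ be matched, and let $C$ be the chamber that $\phi_0$ enters along $k_0$. Write $h=h_C$.
\begin{enumerate}[(1)]
\item The flow $\phi_1$ enters $C^*$ along $k_1$. The map $h$ sends the leaves of $K(C)$ and the gaps met by $k_0$ onto those met by $k_1$, preserving their order.
\item For each gap $D$ met by $k_0$, the leaves $k_0'=\Theta_0(k_0\cap D)$ and $k_1'=\Theta_1(k_1\cap hD)$ are matched.
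\end{enumerate}
\end{prop}

\begin{proof}
(1) Having the same endpoints, $k_0$ and $k_1$ lie in the same component of the complement of the tangent orbits in $W$. This component is preserved by $h$, so $\phi_1$ enters $C^*$ there.

Let $s$ be a leaf of $K(C)$ in this component. It shares no endpoint with $k_0$. So the side of $s$ on which an end of $k_0$ eventually lies is determined by the cyclic order of three endpoints. By \eqref{eq:ends}, and since $h$ preserves orientation, the corresponding end of $k_1$ lies on the corresponding side of $h(s)$. Hence either $k_0$ crosses $s$ and $k_1$ crosses $h(s)$ in the same direction, or they lie on corresponding sides of these leaves. As gaps are regions between two leaves, (1) follows.

(2) Put $D'=\Theta_0(D)$, and note that $h\circ\Theta_0=\Theta_1\circ h$.

\smallskip
\noindent\textbf{Case 1: $D$ is a bigon.}
The leaves $k_0'$ and $k_1'$ join the vertices of $D'$ and $hD'$, and these bigons have the same vertices by \eqref{eq:ends}. Only the orientations remain to be compared.

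Choose a stable leaf $t$ in $hD$. By (1), the arcs $h(k_0\cap D)$ and $k_1\cap hD$ end on the same boundary leaf of $hD$, so their final portions lie on the same side of $t$. Applying $\Theta_1$, the final portions of $h(k_0')$ and $k_1'$ lie on the same side of $\Theta_1(t)$. But $\Theta_1(t)$ crosses the bigon $hD'$ from side to side, so it separates the two vertices. Thus $k_1'$ has the same final endpoint as $h(k_0')$, which is that of $k_0'$ by \eqref{eq:ends}.

\smallskip
\noindent\textbf{Case 2: $D$ is a band.}
Let $g$ generate its stabilizer. List, in order across $D$, one side $c_0$, the $g$-invariant unstable leaves $c_1,\dots,c_r$ inside $D$, and the other side $c_{r+1}$. The map $\Theta_0$ induces a homeomorphism of open annuli $D/g\to D'/g$ that preserves closed unstable leaves. So $D'$ has a list $c_0',\dots,c_{r+1}'$ such that curves tending to $c_j$ in $D/g$ are sent to curves tending to $c_j'$ in $D'/g$.

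Make the same two lists for $\phi_1$, in $hD$ and $hD'$, starting the first at $h(c_0)$. The second then starts at $h(c_0')$, because $h$ conjugates $\Theta_0$ to $\Theta_1$. Whenever one of the two walls is parallel, the lists of the two flows in that wall consist of the same vertical lines, by Lemma~\ref{lem:lift}(2).

Consider an end of $k_0\cap D$. In $D/g$ it tends to some $c_j$. The corresponding end of $k_1\cap hD$ tends to the $j$-th curve of its own list. Indeed, if $k_0$ crosses a side of $D$ there, this follows from (1). Otherwise we have an end of $k_0$ asymptotic to a $g$-invariant unstable leaf, so $W$ is parallel and $j$ is determined by the endpoint.

The resulting ends of $k_0'$ and $k_1'$ are thus asymptotic to the $j$-th curves of the second lists. They also run in the same direction, $g$ or $g^{-1}$. For $1\le j\le r$, this direction is that of the ends of $k_0$ and $k_1$, since $\Theta_i$ commutes with $g$. For $j\in\{0,r+1\}$, it is the dynamical orientation of $c_j'\subset K(C)$, which $h$ preserves. So the two ends have the same endpoint.
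\end{proof}

\section{Uniqueness of gluings}\label{sec:proof}

\subsection{The conjugacy on a terminal leaf}

\begin{prop}\label{prop:leaf}
For every terminal unstable leaf $m$ of $\cQ_0$, there is a homeomorphism $\beta_m\colon m\to m^*$ such that $\beta_m(\ell\cap m)=\ell^*\cap m^*$ for each terminal stable leaf $\ell$ meeting $m$. The same holds with stable and unstable exchanged.
\end{prop}

We regard non-tangent leaves of walls as open arcs in the orbit spaces, and first treat these arcs.

\begin{claim}\label{claim}
If $k_0,k_1$ are matched, there is an increasing homeomorphism $k_0\to k_1$ sending $\ell\cap k_0$ to $\ell^*\cap k_1$ for each terminal stable leaf $\ell$ meeting $k_0$.
\end{claim}

\begin{proof}
Let $E_n(k)$ be the set of points of $k$ whose positive orbit crosses at most $n$ further walls. We show by induction on $n$, for all matched pairs at once, that $\ell\cap k_0\mapsto\ell^*\cap k_1$ defines an increasing bijection $E_n(k_0)\to E_n(k_1)$.

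We have $E_0(k_0)=k_0\cap K(C)$, so the case $n=0$ is Proposition~\ref{prop:step}(1). The set $E_{n+1}(k_0)$ is the union of $E_0(k_0)$ and of the sets $\Theta_0^{-1}(E_n(k_0'))$, one in each gap met by $k_0$. By Proposition~\ref{prop:step}(1), these points and gaps occur in the same order along $k_1$. By Proposition~\ref{prop:step}(2), the induction hypothesis applies inside each gap. As $\Theta_i$ does not move points in the orbit space, this completes the induction.

By Lemmas~\ref{lem:end} and~\ref{lem:dense}, $\bigcup_nE_n(k_i)$ is the set of points of $k_i$ on terminal stable leaves, and it is dense. An increasing bijection between dense subsets of two lines extends to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leaf}]
Start from the homeomorphism $h_m\colon m\to m^*$ of Lemma~\ref{lem:star}. It has the required property on $m\cap Z$, since there $h_m$ and $h_\ell$ are given by the same map $h_C$.

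Any other orbit of $m$ has a first crossing, where it exits a chamber $C$ at a point of $K(C)$. So $m\ssm Z$ is a disjoint union of open arcs, each of which is an unstable leaf $k$ of some $K(C)$. The map $h_m$ sends $k$ onto $h_C(k)$, which is matched with $k$ by \eqref{eq:ends}. On each such arc, replace $h_m$ by the homeomorphism of Claim~\ref{claim}. This changes neither the image of the arc nor its orientation, so the new map $\beta_m$ is still a homeomorphism. Reversing time gives the last assertion.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:jsj}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_i\subset\cQ_i$ be the dense set of points whose two leaves are terminal. By Proposition~\ref{prop:leaf}, the formula
\[
\Psi(\ell\cap m)=\ell^*\cap m^*
\]
defines an equivariant map $X_0\to X_1$. We show that it extends continuously.

Let $R\subset\cQ_0$ be a compact product rectangle with sides on terminal leaves. The homeomorphisms of Proposition~\ref{prop:leaf} agree with $\Psi$ at its corners. So they carry $\partial R$ to a closed curve made of four arcs, alternately stable and unstable. This curve is simple, because opposite arcs lie on distinct leaves and adjacent arcs meet only once. By the Poincar\'e--Hopf formula it bounds a product rectangle $R^*$: four corners already account for the Euler characteristic of a disc, leaving no room for prongs or larger angles.

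A terminal leaf that crosses $R$ through a point $y$ of a side has its image crossing $R^*$ through $\Psi(y)$. Hence $\Psi$ agrees on $R\cap X_0$ with the product of the homeomorphisms on two adjacent sides. This product is a homeomorphism $R\to R^*$ preserving both foliations.

By Lemma~\ref{lem:dense}, each regular point is interior to such a rectangle. A singular point lies in $Z\subset X_0$, and has a neighborhood made of finitely many such rectangles with a corner at that point. So $\Psi$ has a limit at every point, and extends to a continuous equivariant map $\cQ_0\to\cQ_1$ preserving both foliations. Exchanging the two flows gives its inverse. By Theorem~\ref{thm:barbot}, $\phi_0$ and $\phi_1$ are orbit equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jsj}]
A modified JSJ decomposition is a good collection homotopic to the JSJ tori \cite{BF13}, so the condition is sufficient by Theorem~\ref{thm:main}. Conversely, an orbit equivalence carries a modified JSJ decomposition of the first flow to one of the second, together with the foliations induced on the tori. Cutting it open gives an orbit equivalence $h$ of the pieces with $h\circ f_0=f_1\circ h$, for which the complete bar codes agree.
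\end{proof}

\begin{thebibliography}{BFrM25}

\bibitem[Bar95a]{Bar95a}
T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[Bar95b]{Bar95b}
T. Barbot, \emph{Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. \textbf{70} (1995), 113--160.

\bibitem[Bar98]{Bar98}
T. Barbot, \emph{Generalizations of the Bonatti--Langevin example of Anosov flow and their classification up to topological equivalence}, Comm. Anal. Geom. \textbf{6} (1998), 749--798.

\bibitem[BF13]{BF13}
T. Barbot and S. Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. \textbf{17} (2013), 1877--1954.

\bibitem[BF15]{BF15}
T. Barbot and S. Fenley, \emph{Classification and rigidity of totally periodic pseudo-Anosov flows in graph manifolds}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1681--1722.

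\bibitem[BBM24]{BBM}
T. Barthelm\'e, C. Bonatti and K. Mann, \emph{Non-transitive pseudo-Anosov flows}, arXiv:2411.03586.

\bibitem[BFM23]{BFM}
T. Barthelm\'e, S. Fenley and K. Mann, \emph{Anosov flows with the same periodic orbits}, arXiv:2308.02098.

\bibitem[BFrM25]{BFrM}
T. Barthelm\'e, S. Frankel and K. Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, Invent. Math. (2025); arXiv:2211.10505.

\bibitem[BM25]{BM}
T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BP26]{BP}
T. Barthelm\'e and N. Paulet, \emph{Uniqueness of gluings and virtual finiteness of pseudo-Anosov flows on graph manifolds}, arXiv:2608.13526.

\bibitem[BBY17]{BBY}
F. B\'eguin, C. Bonatti and B. Yu, \emph{Building Anosov flows on 3-manifolds}, Geom. Topol. \textbf{21} (2017), 1837--1930.

\bibitem[BY23]{BY}
F. B\'eguin and B. Yu, \emph{A uniqueness theorem for transitive Anosov flows obtained by gluing hyperbolic plugs}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:1905.08989.

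\bibitem[Fen97]{Fen97}
S. Fenley, \emph{Incompressible tori transverse to Anosov flows in 3-manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 105--121.

\bibitem[Hir90]{Hir}
K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. \textbf{27} (1990), 117--162.

\bibitem[Pau23]{Pau}
N. Paulet, \emph{Anosov flows in dimension 3 from gluing building blocks with quasi-transverse boundary}, arXiv:2312.13054.

\end{thebibliography}

\end{document}
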